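\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\ov}{\overline}
\newcommand{\ac}{\widehat c}
\newcommand{\al}{\widehat\ell}
\newcommand{\az}{\widehat z}
\newcommand{\am}{\mathsf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ach}{\widehat{\mathrm{ch}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
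\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Twisted Hilbert modular surfaces, Shimura curves and a hypergeometric family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Freixas i Montplet and Sankaran: the formula for the top arithmetic Todd class of a twisted Hilbert modular surface, and its comparison with the arithmetic volume of a Shimura curve. A deformation argument moves both questions to the Jacobians of the curves $y^n=x(x-1)(x-t)$, where they come down to one integral over the $t$-plane. Borcherds products, analytic torsion and the Jacquet-Langlands correspondence are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to compute arithmetic Chern numbers of quaternionic Shimura varieties over a real quadratic field $F$ by reducing them to a single explicit example.

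The model for our argument is Gross's geometric proof of the Chowla-Selberg formula, up to an algebraic factor \cite{Gross}. He shows that a certain period is constant along a connected family of abelian varieties, and evaluates it on a factor of a Fermat Jacobian, where it is a product of beta integrals. We do the same one degree higher. The period is replaced by the second arithmetic Chern character of a Hodge bundle, and the beta integral by Euler's hypergeometric integral.

Let $d_F$ be the discriminant of $F$. Let $B$ be a totally indefinite quaternion algebra over $F$ whose discriminant $D_B$ is a nonempty product of split rational primes, and let $\mathbf G/\Q$ be the group of units of $B$ with rational reduced norm. Choose a sufficiently small level $K\subset\mathbf G(\mathbb A_f)$, and a multiple $N$ of $2d_FD_B$ outside of which $K$ is maximal. The associated twisted Hilbert modular surface has a smooth projective model $\Mcal$ over $\Z[1/N]$, see \cite[\S12]{KR}. Its complex components are quotients of $\HH^2$. We metrize the cotangent bundle by making $dz_1,dz_2$ orthogonal, with $\|dz_j\|=4\pi\,\mathrm{Im}\,z_j$. Put
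\[
\R_N=\R\Big/\sum_{p\mid N}\Q\log p,\qquad \R_\infty=\R\Big/\sum_{p}\Q\log p,
\]
and write $\gamma$ for Euler's constant. The first result is \cite[Theorem 1.1]{FS}.

\begin{theorem}\label{thm:surface}
In $\R_N$,
\[
\frac{\adeg\ac_1(\ov\Omega_{\Mcal})\,\ac_2(\ov\Omega_{\Mcal})}{\deg c_1(\Omega_{\Mcal(\C)})^2}\ \equiv\ -4\log\pi-2\gamma+1+\frac{\zeta_F'(2)}{\zeta_F(2)}.
\]
\end{theorem}

Next, let $B_1$ be any quaternion algebra over $F$ ramified at exactly one real place. Let $\Scal_1/F$ be the canonical model of a Shimura curve for $B_1^\times$ of sufficiently small level, with the metric $\|dz\|=4\pi\,\mathrm{Im}\,z$ at both places of $F$.

\begin{theorem}\label{thm:curve}
In $\R_\infty$, and hence also in $\R/\log|\ov\Q^\times|$,
\[
\frac{\adeg\ac_1(\ov\Omega_{\Mcal})\,\ac_2(\ov\Omega_{\Mcal})}{\deg c_1(\Omega_{\Mcal(\C)})^2}\ \equiv\ \frac{\adeg\ac_1(\ov\Omega_{\Scal_1})^2}{\deg c_1(\Omega_{\Scal_1(\C)})}.
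\]
\end{theorem}

This contains \cite[Theorem 1.2]{FS}, where the congruence is taken modulo $\log|\ov\Q^\times|$ and $B_1$ has discriminant $\ell D_B$ for an inert prime $\ell$.

Both theorems follow, through the Kodaira-Spencer map, from a formula for abelian schemes with multiplication by $\Ocal_F$ (Theorem \ref{thm:hodge}). The Hodge bundle of such a scheme splits as $\omega_+\oplus\omega_-$. In Section \ref{sec:deform} we show that, over a curve, the degree of $\ach_2(\ov\omega_+)$ is a linear function of $\deg\omega_+$ and $\deg\omega_-$. This step uses only general theorems of algebraic geometry and topology, and says nothing about the two coefficients. In Section \ref{sec:hyper} we find the coefficients by calculating one example. The only arithmetic intersection number that we quote is the height of $\PP^1_\Z$.

The argument is related to earlier work as follows.
\begin{enumerate}
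\item In \cite{FS}, Theorem \ref{thm:surface} is deduced from H\"ormann's volume formula \cite{Hor}, Borcherds products on a Siegel threefold and derivatives of Eisenstein series. Theorem \ref{thm:curve} has a separate proof there, by the arithmetic Riemann-Roch theorem, a Jacquet-Langlands comparison of analytic torsions and Shimura's period relations. We need none of these.
\item Theorem \ref{thm:hodge} is a numerical form of a degree two case of a conjecture of Maillot and R\"ossler \cite{MR1}. They treat abelian schemes with multiplication by an abelian field in \cite{MR2}, using the equivariant arithmetic Riemann-Roch theorem and hence equivariant analytic torsion forms; see also K\"ohler \cite{Koe}. The formula is thus theirs, and only the proof is offered as new. Our Lemma \ref{lem:K} is the purely algebraic part of their method.
\item Yuan \cite{Yuan} has computed the arithmetic volume of Shimura curves over all totally real fields, by extending the proofs of the Gross-Zagier and averaged Colmez formulas. His result includes the terms at bad primes, which our method does not see.
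\item The integral in Proposition \ref{prop:integral} is a Liouville action for a sphere with three cone points. The idea of differentiating it in the cone angle is due to A.~and Al.~Zamolodchikov \cite{ZZ}; see Kalvin \cite{Kal} for a mathematical treatment. Andreasson and Berman \cite{AB} evaluate the corresponding height on $\PP^1_\Z$ by another method, and apply it to Shimura curves uniformized by triangle groups. We prove the case that we need. The deformation principle is what allows it to be used for every $F$.
\end{enumerate}

\section{Arithmetic Chern classes of Hodge bundles}

This section fixes our conventions and states the formula from which both theorems will be derived.

\paragraph{Notation:} Let $\chi$ be the quadratic character of $F$, and set $n=4d_F$. Let $N$ be any multiple of $2d_F$, let $E$ be a number field containing the $2n$-th roots of unity, and put $R=\Ocal_E[1/N]$. We fix inclusions $\Ocal_F\subset\Z[\zeta_n]\subset R$. A \emph{base} is a smooth projective $R$-scheme with geometrically connected fibres. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

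\subsection{Arithmetic intersections}

We use the arithmetic Chow groups and characteristic classes of \cite{GS1,GS2}, with rational coefficients. On a base, geometric degrees are taken on the generic fibre over $E$. Arithmetic degrees are divided by $[E:\Q]$ and lie in $\R_N$. Enlarging $E$ changes neither, and the ratios in the introduction are unaffected by this normalization. For a differential form $\eta$, put $\am(\eta)=(0,\eta)$. If $dd^c\eta=0$ and $\az$ is a class of complementary degree with underlying cycle $z$, then
\begin{equation}\label{eq:a}
\adeg\big(\am(\eta)\,\az\big)=\frac1{2[E:\Q]}\sum_{\sigma\colon E\to\C}\int_{z_\sigma}\eta .
\end{equation}

An exact sequence $0\to V'\to V\to V''\to0$ of hermitian bundles on a complex manifold has a Bott-Chern form $\beta$ of type $(1,1)$. It is given by a local formula compatible with pullback \cite{BC}, and $dd^c\beta=\ch_2(\ov V')+\ch_2(\ov V'')-\ch_2(\ov V)$. On a base,
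\begin{equation}\label{eq:BC}
\ach_2(\ov V')+\ach_2(\ov V'')-\ach_2(\ov V)=\am(\beta).
\end{equation}

\begin{lemma}\label{lem:BC}
Suppose that $\ov V$ has rank two and a flat metric, and that $V',V''$ are line bundles with the induced metrics. Then $\beta=c_1(\ov V'')$.
\end{lemma}
\begin{proof}
Locally, the sequence is pulled back from the tautological sequence on $\PP^1$. There $\beta$ is $U(2)$-invariant, so $\beta=\nu\,c_1(\ov V'')$ for a universal constant $\nu$. On $\PP^1_\Z$ we have $\adeg\ac_1(\ov{\Ocal(\pm1)})^2=\frac12$, so \eqref{eq:BC} gives $\frac14+\frac14=\frac\nu2$.
\end{proof}

\subsection{Abelian schemes with real multiplication}

\begin{definition}
An \emph{$F$-family} over an $R$-scheme $S$ is an abelian scheme $A\to S$, with a polarization whose degree is invertible in $R$ and an action of $\Ocal_F$ by self-adjoint endomorphisms. Its \emph{conjugate} is obtained by composing the action with the nontrivial automorphism of $F$.
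\end{definition}

Let $H=H^1_{dR}(A/S)$, with Hodge bundle $\omega\subset H$ and Gauss-Manin connection $\nabla$. Write $H_\pm$ and $\omega_\pm$ for the summands on which $\sqrt{d_F}$ acts by $\pm\sqrt{d_F}$. Passing to the conjugate exchanges the signs. The polarization gives a perfect alternating form $\psi$ on $H_\pm$, for which $\omega_\pm$ is Lagrangian.

At a complex place, $\psi$ is $\pm\frac1{2\pi i}$ times the form $\psi_B$ on Betti cohomology. The hermitian form $h(\xi,\xi')=\frac{i}{2\pi}\psi_B(\xi,\ov{\xi'})$ is flat, positive on $\omega$ and negative on $\omega^\perp$. We metrize $\omega$ by $h$, and $H/\omega\simeq\omega^\perp$ by $-h$. Then $\psi$ induces isometries
\begin{equation}\label{eq:dual}
H_\pm/\omega_\pm\simeq\omega_\pm^\vee .
\end{equation}

We record two consequences of flatness. If $\vartheta$ is the second fundamental form of $\omega_+\subset H_+$, the curvatures of $\omega_+$ and $H_+/\omega_+$ are $-\vartheta^*\wedge\vartheta$ and $-\vartheta\wedge\vartheta^*$. The traces of their squares are opposite, and by \eqref{eq:dual} they are also equal. Hence, as a differential form,
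\begin{equation}\label{eq:ch2form}
\ch_2(\ov\omega_+)=0 .
\end{equation}
Next, let $\bs$ be a nonvanishing holomorphic section of $\omega$ over a curve with coordinate $t$, and let $\bs^\perp$ be the component of $\nabla_{\partial/\partial t}\bs$ orthogonal to $\bs$. Differentiating $h(\bs,\bs)$ twice gives
\begin{equation}\label{eq:KS}
h(\bs^\perp,\bs^\perp)=\|\bs\|^2\,\partial_t\partial_{\bar t}\log\|\bs\|^2 .
\end{equation}
For the standard rank two variation on $\HH$, we may take $\|\bs\|^2=\mathrm{Im}\,z$. So the Kodaira-Spencer image of $\partial/\partial z$ has norm $1/(2\,\mathrm{Im}\,z)$.

For $\epsilon\in\{1,\chi\}$, with $L(s,1)=\zeta(s)$, define
\[
\rho(\epsilon)=-\frac12\,\frac{L'(-1,\epsilon)}{L(-1,\epsilon)}-\frac14,\qquad \rho_\pm=\frac{\rho(1)\pm\rho(\chi)}2 .
\]
A \emph{triple} $(S,A,\az)$ consists of a base $S$ of relative dimension $m\geq1$, an $F$-family $A$ over $S$, and a class $\az\in\widehat{\mathrm{CH}}{}^{m-1}(S)_\Q$. The next two sections prove the following.

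\begin{theorem}\label{thm:hodge}
For every triple,
\[
\adeg\big(\ach_2(\ov\omega_+)\,\az\big)\equiv\rho_+\deg\big(c_1(\omega_+)z\big)+\rho_-\deg\big(c_1(\omega_-)z\big)\quad\text{in }\R_N .
\]
\end{theorem}

\section{A deformation principle}\label{sec:deform}

Our goal here is a version of Theorem \ref{thm:hodge} with unspecified coefficients.

\begin{proposition}\label{prop:deform}
Given finitely many triples, there are real numbers $\alpha_\pm$ such that each of the triples satisfies
\[
\adeg\big(\ach_2(\ov\omega_+)\,\az\big)\equiv\alpha_+\deg\big(c_1(\omega_+)z\big)+\alpha_-\deg\big(c_1(\omega_-)z\big)\quad\text{in }\R_N .
\]
\end{proposition}

We will place all the triples in one connected moduli space. The first lemma below makes $\ach_2(\ov\omega_+)$ purely archimedean there, and the second controls the integrals of the resulting differential form.

\begin{lemma}\label{lem:K}
Let $A$ be an $F$-family over a connected smooth quasi-projective $R$-scheme $\Xcal$, with $A[2]$ constant. Then $[H_+]=\mathrm{rk}\,H_+$ in $K_0(\Xcal)_\Q$.
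\end{lemma}
\begin{proof}
We use the algebraic Lefschetz formula \cite[Th\'eor\`eme 3.5]{Tho}. Suppose $\mu_n$ acts on a smooth proper scheme $f\colon Y\to\Xcal$, and the fixed scheme $f_0\colon Y_0\to\Xcal$ has conormal bundle $\mathcal N$. Then $Rf_*\Ocal_Y=Rf_{0*}(\lambda_{-1}(\mathcal N)^{-1})$ in $K_0(\Xcal)_\C$. Here $\lambda_{-1}=\sum(-1)^j\wedge^j$, and the weight $k$ part of an equivariant bundle is counted with coefficient $e^{2\pi ik/n}$.

Take $Y=A\otimes_{\Ocal_F}\Z[\zeta_n]$. Its first de Rham cohomology $H_Y$ has one copy of $H_{\chi(k)}$ in each weight $k\in(\Z/n)^\times$. Since $1-\zeta_n$ divides $2$, the fixed scheme is a disjoint union of sections. Along each of them $\mathcal N=\omega_Y$, while $Rf_*\Ocal_Y=\lambda_{-1}(H_Y/\omega_Y)$. Therefore $\lambda_{-1}(H_Y)=\deg f_0$. Applying the Chern character, we find that
\[
\prod_{k\in(\Z/n)^\times}\ \prod_{x}\big(1-e^{2\pi ik/n+x}\big)
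\]
is constant, where $x$ runs over the Chern roots of $H_{\chi(k)}$.

For $j\geq2$, the coefficient of $x^j$ in $\log(1-e^{2\pi ik/n+x})$ is $-\frac1j\left(\frac{-n}{2\pi i}\right)^j\sum_{m\equiv k\,(n)}m^{-j}$. Since $\chi$ is even, it follows for even $j\geq 2$ that
\[
s_+\ch_j(H_+)+s_-\ch_j(H_-)=0,\qquad s_\pm=\sum_{\substack{m\geq1,\ (m,n)=1\\ \chi(m)=\pm1}}m^{-j}.
\]
The conjugate family gives the same relation with $H_+$ and $H_-$ exchanged. As $s_+\geq1>s_-\geq0$, we get $\ch_j(H_+)=0$. The odd components vanish because $H_+$ is self-dual, and the Chern character is injective on $K_0(\Xcal)_\Q$.
\end{proof}

Let $\HH_g$ be the Siegel space, and let $X=\Gamma\backslash\HH_g^2$ for a torsion-free arithmetic subgroup $\Gamma\subset Sp_{2g}(F)$. It carries Hodge bundles $\omega_\pm$, one for each factor. We need two classical theorems.
\begin{itemize}
\item Borel's stability theorem \cite{Borel}: there is $g_0\geq2$, independent of $\Gamma$, such that for $g\geq g_0$ the group $H^2(X,\R)$ is spanned by invariant forms, that is, by $c_1(\omega_+)$ and $c_1(\omega_-)$.
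\item The Lefschetz hyperplane theorem for open varieties \cite[Part II, \S\S1.1--1.2]{GM}: let $U\subset\PP^M$ be smooth, connected and locally closed, and let $Y$ be a transverse section of $U$ by a linear space that misses $\ov U\setminus U$. If $\dim Y=3$, then $H^2(U,\R)\to H^2(Y,\R)$ is bijective. (In \cite{GM} the linear space is replaced by a small neighbourhood. Under our hypotheses, the intersection of that neighbourhood with $U$ retracts onto $Y$.)
\end{itemize}

\begin{lemma}\label{lem:H2}
Suppose $g\geq g_0$. Let $\eta$ be a smooth real $(1,1)$-form on $X$ with $dd^c\eta=0$, and let $C_i\to X$ be finitely many holomorphic maps from compact Riemann surfaces. Then there are real numbers $\alpha_\pm$ such that, for all $i$,
\[
\int_{C_i}\eta=\alpha_+\deg(\omega_+|_{C_i})+\alpha_-\deg(\omega_-|_{C_i}).
\]
\end{lemma}
\begin{proof}
Add a line $C_0$, mapping to a point of $X$, and embed all the curves disjointly in $\PP^3$. Their union becomes a smooth curve $C$ in $U=X\times\PP^3$. The Baily-Borel compactification of $X$ \cite{BB} gives a projective closure of $U$ whose boundary has codimension $2g\geq4$. Cut it by $\dim U-3$ general hypersurfaces of one large degree containing $C$. The intersection $Y$ misses the boundary, and it is transverse away from $C$ by Bertini's theorem. It is also transverse along $C$, because $r-2$ general sections of a globally generated rank $r$ bundle on a curve are everywhere independent.

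On the compact K\"ahler threefold $Y$, the $\partial\bar\partial$-lemma gives a closed real form $\eta_0$ with $\eta-\eta_0\in\mathrm{im}\,\partial+\mathrm{im}\,\bar\partial$. The two forms have the same integrals over the $C_i$. By the theorems above, the class of $\eta_0$ is a combination of $c_1(\omega_+)$, $c_1(\omega_-)$ and the hyperplane class of $\PP^3$. Integrating over $C_0$ shows that the last coefficient is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Denote the triples by $(S_i,A_i,\az_i)$. We may enlarge $E$ and pass to finite \'etale covers, so we assume that each $A_i$ has a full level $4$ structure and each $S_i$ has an $R$-point. Choose $r$ so that the $F$-family $\prod A_i^r$ over $\prod S_i$ has relative dimension $2g\geq2g_0$.

The $F$-families with this dimension and polarization degree, with level $4$ structure, have a quasi-projective moduli scheme over $R$. It is smooth, since $d_F$ and the polarization degree are invertible \cite[\S5]{Kot}. The connected scheme $\prod S_i$ maps to a single component $\Xcal$. The generic fibre of $\Xcal$ is connected and has an $E$-point, so every $\Xcal_\sigma(\C)$ is connected, of the form $\Gamma\backslash\HH_g^2$. Using the chosen points in the other factors, we get maps $\phi_i\colon S_i\to\Xcal$. The bundle $\phi_i^*\ov\omega_\pm$ is the orthogonal sum of $r$ copies of the bundle $\ov\omega_\pm$ of $A_i$ and a bundle pulled back from $R$. The latter contributes neither to $\ach_2$ nor to geometric degrees.

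By Lemma \ref{lem:K}, a positive multiple of $[\omega_+\oplus\omega_+^\vee]-[\Ocal^{2g}]$ is an integer combination of the relations given by finitely many exact sequences on $\Xcal$. Choose metrics on the auxiliary bundles in these sequences. The corresponding rational combination of Bott-Chern forms is a smooth real form $\eta$ on $\Xcal(\C)$ with
\[
dd^c\eta=\ch_2(\ov\omega_+),\qquad \ach_2(\phi_i^*\ov\omega_+)=\am(\phi_i^*\eta)\quad\text{for all }i .
\]
By \eqref{eq:ch2form} we have $dd^c\eta=0$, and so \eqref{eq:a} gives, on $S_i$,
\[
r\,\adeg\big(\ach_2(\ov\omega_+)\,\az_i\big)\equiv\frac1{2[E:\Q]}\sum_\sigma\int_{z_{i,\sigma}}\phi_i^*\eta .
\]
For each $\sigma$, apply Lemma \ref{lem:H2} to the normalized components of all the $z_{i,\sigma}$. The numbers $\deg(c_1(\omega_\pm)z_i)$ do not depend on $\sigma$, so summing over $\sigma$ proves the proposition.
\end{proof}

\section{Arithmetic intersections for a hypergeometric family}\label{sec:hyper}

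We now compute one example, and deduce Theorem \ref{thm:hodge}. Throughout the section, $f=x(x-1)(x-t)$.

\subsection{An integral over the $t$-plane}

For $0<b<\frac12$, set $\theta=1-2b$ and $\delta=1-3b$. With $\Gamma_*(x)=\Gamma(x)/\Gamma(1-x)$, put
\[
\kappa=\delta^2\,\frac{\Gamma_*(2b)^2}{\Gamma_*(b)\,\Gamma_*(3b)},
\]
which extends analytically across $b=\frac13$ with a simple zero. Define $u\colon\C\setminus\{0,1\}\to\R$ by
\[
e^{u(t)}=\frac{|t(1-t)|^{2\theta}}{\pi\,\Gamma_*(b)^2\,\Gamma_*(\theta)}\int_\C|f|^{2b-2}\,d^2x,
\]
where $d^2x$ is Lebesgue measure. Linear substitutions in $x$ show that
\begin{equation}\label{eq:sym}
u(1-t)=u(t),\qquad u(t)=\delta\log|t|^2+u(1/t).
\end{equation}
The complex form of Euler's hypergeometric integral \cite{DF} states that, for $0<|t|<1$,
\begin{equation}\label{eq:DF}
e^u=|f_1|^2+\kappa\,\theta^{-2}|f_2|^2,
\end{equation}
where $f_1={}_2F_1(3b-1,b;2b;t)$ and $f_2=t^\theta\,{}_2F_1(b,1-b;2-2b;t)$. (To check $\kappa$, let $t\to1$, so that $e^u\to1$ by \eqref{eq:sym}, and insert Gauss's values of $f_1(1)$ and $f_2(1)$.) The functions $f_1,f_2$ solve the same hypergeometric equation, with Wronskian $\theta(t(1-t))^{-2b}$. Hence $u$ satisfies Liouville's equation
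\begin{equation}\label{eq:Liouville}
\partial_t\partial_{\bar t}u=\kappa\,|t(1-t)|^{-4b}e^{-2u},
\end{equation}
first on the punctured disc and then, by \eqref{eq:sym}, on all of $\C\setminus\{0,1\}$.

Let $Z(s,x)$ be the continuation in $s$ of $\sum_{m\in\Z,\ m\neq-x}|m+x|^{-s}$, and write $Z'=\partial Z/\partial s$. It is even and periodic in $x$, and $Z(-1,x)=-(x^2-x+\frac16)$ on $[0,1]$. The function $G(x)=Z'(-1,x)+Z(-1,x)$ is continuous. The Hurwitz zeta function satisfies $\partial_x\zeta(s,x)=-s\,\zeta(s+1,x)$ and $\zeta'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$, so
\begin{equation}\label{eq:G}
dG/dx=\log\Gamma_*(x)\qquad(0<x<1).
\end{equation}
For a function $\varphi$ of $x$, put $\Delta\varphi(b)=3\varphi(2b)-3\varphi(b)-\varphi(3b)+\varphi(0)$. Direct substitution gives
\begin{equation}\label{eq:DZ}
\Delta Z(-1,b)=\delta-|\delta| .
\end{equation}

\begin{proposition}\label{prop:integral}
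Set $\kappa_0=\kappa/\delta^2$ if $\delta>0$, and $\kappa_0=-\kappa$ if $\delta<0$. Then $\kappa_0>0$ and
\[
J(b):=\int_{\C\setminus\{0,1\}}u\,dd^cu=\delta\log\kappa_0+\Delta G(b)+|\delta| .
\]
\end{proposition}
\begin{proof}
A dot denotes $\partial/\partial b$. By \eqref{eq:DF}, the functions $u$ and $\dot u$ are $O(|t|^\varepsilon)$ near $0$, and their derivatives of order $j\leq2$ in $t,\bar t$ are $O(|t|^{\varepsilon-j})$. Here $\varepsilon>0$ and the bounds are locally uniform in $b$. By \eqref{eq:sym}, the same holds at $1$, and at $\infty$ after subtracting a multiple of $\log|t|^2$. We may therefore differentiate under the integral sign, and Stokes' theorem gives
\[
\int dd^cu=\delta,\qquad\int u\,dd^c\dot u=\int\dot u\,dd^cu .
\]
The measure $dd^cu$ is invariant under $t\mapsto1/t$ and $t\mapsto1-t$, so both $\log|t|$ and $\log|1-t|$ have integral zero against it. Differentiating $\int dd^cu=\delta$ by means of \eqref{eq:Liouville}, we get
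\[
-3=\int\Big(\frac{\dot\kappa}{\kappa}-4\log|t(1-t)|-2\dot u\Big)dd^cu=\delta\,\frac{\dot\kappa}{\kappa}-\dot J .
\]
On the other hand, $\Gamma_*(x+1)=-x^2\,\Gamma_*(x)$ shows that in both cases
\[
\kappa_0=\frac{\Gamma_*(2b)^2}{\Gamma_*(b)\,\Gamma_*(\{3b\})},
\]
where $\{3b\}$ is the fractional part. So $\kappa_0>0$, and by \eqref{eq:G} the derivative of $\Delta G$ is $3\log\kappa_0$. Thus the right hand side of the proposition also has derivative $3+\delta\dot\kappa/\kappa$, on either side of $b=\frac13$. Both sides tend to $0$ as $b\to\frac13$, because $\kappa$ has a simple zero there and $\Delta G(\frac13)=0$.
\end{proof}

\begin{remark}
For $b=\frac14$ and $t=\sin^2\phi$, one has $e^u=\cosh\mathrm{Im}\,\phi$. Both sides can then be computed by hand, and they equal $\frac14(1-\log2)$.
\end{remark}

\subsection{The abelian scheme}

Let $T/R$ be the projective Fermat curve $v^n+w^n=1$. It is a base, and $t=v^n$ defines a map $T\to\PP^1$ of degree $n^2$. We call the disjoint sections above $0,1,\infty$ the cusps, and denote their complement by $T^\circ$. Over $T^\circ$, the equation $y^n=f$ defines a smooth projective curve with the automorphism $\tau\colon y\mapsto\zeta_n^{-1}y$. Let $A$ be the identity component of the kernel of $\Phi_n(\tau)$ on its Jacobian, where $\Phi_n$ is the cyclotomic polynomial.

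The induced polarization of $A$ has degree dividing a power of $n$. The ring $\Z[\zeta_n]$ acts on $A$, and the Rosati involution induces complex conjugation on it. So $A$ is an $F$-family over $T^\circ$.

The substitutions $(t,x)\mapsto(1-t,1-x)$ and $(t,x)\mapsto(1/t,x/t)$ lift to the family of curves, since $\mu_{2n}\subset R$. The lifts commute with $\tau$ and preserve the line spanned by each $dx/y^k$. Local questions at the cusps may thus be settled at $t=0$.

\begin{lemma}\label{lem:extend}
The $F$-family $A$ extends to $T$.
\end{lemma}
\begin{proof}
Homomorphisms of abelian schemes over a normal scheme extend uniquely from a dense open subset \cite[I.2.7]{FC}. So it suffices to extend the abelian scheme near $t=0$.

Replace the $x$-line by the curve $xx'=t$ in $\PP^1\times\PP^1$, on which $f=x^2(x-1)(1-x')$. The branch sections $x=1,\infty$ and $x'=1,\infty$ are now disjoint and avoid the node. Take the normalization in $y^n=f$. Since $xx'$ is an $n$-th power, away from the node this is a tame cover branched only along the four sections. Near the node the equation is \'etale locally $y^n=x^2$, and the normalization is two copies of $yy'=v^2$, with $x=\pm y^{n/2}$. We obtain a semistable curve. Its singular fibres have two smooth components, totally ramified at $x=1$ and $x'=1$ respectively, which meet at two points.

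Thus $\tau^2$ acts trivially on the dual graph, and hence on the toric part of $\mathrm{Pic}^0$. So $\Phi_n(\tau)$ is an isogeny on the toric part. Its kernel on $\mathrm{Pic}^0$ is smooth, because $n$ is invertible and $\Phi_n(\tau)$ generates a direct factor of $\Z[1/n][\tau]$. The identity component of this kernel has proper fibres, so it is an abelian scheme.
\end{proof}

For $k\in(\Z/n)^\times$, let $H^{(k)}$ and $\omega^{(k)}$ be the summands on which $\tau$ acts by $\zeta_n^k$. They are orthogonal for $h$, the form $\psi$ pairs $H^{(k)}$ with $H^{(-k)}$, and $\omega_\pm=\bigoplus_{\chi(k)=\pm1}\omega^{(k)}$. Inspecting orders at the branch points shows that, for $0<k<n$, the bundle $\omega^{(k)}$ has the basis
\begin{equation}\label{eq:basis}
x^j\,dx/y^k,\qquad 0\leq j<3k/n-1,
\end{equation}
over $T^\circ$. In particular, each $H^{(k)}$ has rank two.

\begin{proposition}\label{prop:example}
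For every $k\in(\Z/n)^\times$,
\begin{align*}
\deg\big(\omega^{(k)}\oplus\omega^{(-k)}\big)&=-n^2\,\Delta Z(-1,k/n)\ \geq\ 0,\\
\adeg\ach_2\big(\ov\omega^{(k)}\oplus\ov\omega^{(-k)}\big)&\equiv\frac{n^2}2\Big(\Delta Z'(-1,k/n)+\frac12\Delta Z(-1,k/n)\Big)\quad\text{in }\R_N .
\end{align*}
\end{proposition}
\begin{proof}
Both sides are even in $k$, so assume $k/n=1-b$ with $0<b<\frac12$. Note that $\delta\neq0$. Let $\xi=dx/y^k$, let $\Lcal\subset H^{(k)}$ be the saturated rank one subsheaf containing $\xi$, and put $\Qcal=H^{(k)}/\Lcal$. By \eqref{eq:basis} and \eqref{eq:dual}, there are two cases:
\begin{itemize}
\item if $\delta<0$, then $\ov\omega^{(k)}=\ov\Lcal$ and $\ov\omega^{(-k)}=\ov\Qcal^\vee$;
\item if $\delta>0$, then $\omega^{(k)}=H^{(k)}$ has a flat metric, and $\omega^{(-k)}=0$.
\end{itemize}

\emph{Generators over $T^\circ$.} The section $\bs=(vw)^{n\theta}\xi$ generates $\Lcal$. By the definition of $u$, we have $\|\bs\|^2=c\,e^u$ at every complex place, for one constant $c>0$. Put $\bs'=x\xi$ if $\delta>0$, and $\bs'=\delta x\xi$ if $\delta<0$. We claim that $\bs'$ generates $\Qcal$. In the first case this follows from \eqref{eq:basis}. In the second, $\bs'$ is a differential of the second kind with poles only above $x=\infty$, where it has the primitive $-x^2y^{-k}(1+O(1/x))$. The residue formula for the cup product then gives $\psi(\bs',dx/y^{n-k})=\pm n$, which is a unit.

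Since $\nabla_{\partial/\partial t}\xi=(1-b)\xi/(x-t)$, we have
\[
d\big(x(x-1)y^{-k}\big)=\big(b(2x-1)-(1-b)(x+t-1)\big)\xi+t(1-t)\nabla_{\partial/\partial t}\xi .
\]
Hence $t(1-t)\nabla_{\partial/\partial t}\xi=\delta x\xi$ in $\Qcal$. By \eqref{eq:KS} and \eqref{eq:Liouville}, this element has squared norm $c|\kappa|e^{-u}$. So in both cases, the norm in $\Qcal$ is given by
\[
\|\bs'\|^2=c\,\kappa_0\,e^{-u}.
\]

\emph{Behaviour at the cusps.} The metrics on $\omega$ and $H/\omega$ are smooth on $T(\C)$, by Lemma \ref{lem:extend}. So orders of vanishing along the cusps can be read off from norms. If $\delta>0$, the sections $\bs$ and $x\xi$ of $H^{(k)}$ have bounded norms near $t=0$, and $\|\bs\wedge x\xi\|^2=c^2\kappa_0$. Near these cusps they are therefore a basis in codimension one, and hence a basis, as $T$ is normal. Thus $\Lcal$ and $\Qcal$ are line bundles on $T$ in both cases. By \eqref{eq:sym},
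\[
\ac_1(\ov\Lcal)=-\widehat D-\am(\log c),\qquad \ac_1(\ov\Qcal)=\widehat D-\am(\log c\kappa_0),\qquad\text{where }\widehat D=\big(\delta\,t^*(\infty),\,u\big).
\]

\emph{The intersection number.} The class $\widehat D$ is also represented by $(\delta\,t^*(0),\,u-\delta\log|t|^2)$. This divisor misses $t^*(\infty)$, and this Green function vanishes there. Hence $\adeg\widehat D^2\equiv\frac12n^2J(b)$. Since $\widehat D$ has geometric degree $n^2\delta$, Proposition \ref{prop:integral} yields
\[
\adeg\big(\ach_2(\ov\Lcal)+\ach_2(\ov\Qcal)\big)\equiv\frac{n^2}2\big(J(b)-\delta\log\kappa_0\big)=\frac{n^2}2\big(\Delta G(b)+|\delta|\big).
\]
If $\delta<0$, this is the required arithmetic degree, and the geometric degree is $-2n^2\delta$. If $\delta>0$, the geometric degree is zero, and by Lemma \ref{lem:BC} we must subtract $\adeg\am(c_1(\ov\Qcal))=\frac12n^2\delta$. In both cases \eqref{eq:DZ} gives the stated formulas.
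\end{proof}

\subsection{Proof of Theorem \ref{thm:hodge}}

Let $\epsilon\in\{1,\chi\}$. For an integer $m$, write $m/n=m'/n'$ in lowest terms. The sum $\sum_k\epsilon(k)Z(s,mk/n)$ over $k\in(\Z/n)^\times$ vanishes unless the conductor of $\epsilon$ divides $n'$. In that case, it equals
\[
2\,\frac{\#(\Z/n)^\times}{\#(\Z/n')^\times}\,\epsilon(m')\,(n')^s\prod_{p\mid n'}\big(1-\epsilon(p)p^{-s}\big)\cdot L(s,\epsilon).
\]
Therefore
\[
\sum_k\epsilon(k)\,\Delta Z(s,k/n)=P_\epsilon(s)L(s,\epsilon),\qquad\text{with }P_\epsilon\in\Q\big[p^{\pm s}:p\mid n\big].
\]
As $L(-1,\epsilon)$ is rational, $P_\epsilon'(-1)L(-1,\epsilon)$ vanishes in $\R_N$. Let $e_\pm=\deg\omega_\pm$ for the family $A/T$. Summing Proposition \ref{prop:example} against $\epsilon$ gives $e_+\pm e_-=-\frac12n^2P_\epsilon(-1)L(-1,\epsilon)$ and
\[
\adeg\big(\ach_2(\ov\omega_+)\pm\ach_2(\ov\omega_-)\big)\equiv\rho(\epsilon)\,(e_+\pm e_-),
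\]
with the upper sign for $\epsilon=1$ and the lower for $\epsilon=\chi$. This proves the theorem for the triple $(T,A,1)$ and for its conjugate.

Since $n=4d_F$, we have
\[
P_\chi(s)=2n^s\big(1-\chi(2)2^{-s}\big)\big(6\cdot2^{-s}-3-\chi(3)\big),
\]
so $P_\chi(-1)\neq0$. Also $L(-1,\chi)\neq0$. Thus $e_+\neq e_-$, and as $e_\pm\geq0$, the vectors $(e_+,e_-)$ and $(e_-,e_+)$ form a basis of $\Q^2$.

Now apply Proposition \ref{prop:deform} to these two triples together with an arbitrary third. The first two force $\alpha_\pm\equiv\rho_\pm$ in the $\Q$-vector space $\R_N$, and the theorem follows for the third. \qed

\section{Arithmetic intersections on quaternionic Shimura varieties}

It remains to express the cotangent bundles of $\Mcal$ and $\Scal_1$ in terms of Hodge bundles. We first use the metric $\|dz\|=2\,\mathrm{Im}\,z$, which is the one singled out by \eqref{eq:KS}, and call it the \emph{natural} metric. Passing to the metric of the introduction subtracts $\am(2\log2\pi)$ from the first arithmetic Chern class of a cotangent line.

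By definition, $4\rho_+=-\zeta_F'(-1)/\zeta_F(-1)-1$. The functional equation of $d_F^{s/2}\pi^{-s}\Gamma(s/2)^2\zeta_F(s)$ gives
\[
-\frac{\zeta_F'(-1)}{\zeta_F(-1)}=\frac{\zeta_F'(2)}{\zeta_F(2)}+\log d_F-2\log2\pi-2\gamma+2,
\]
and so
\begin{equation}\label{eq:const}
4\rho_+-2\log2\pi\equiv-4\log\pi-2\gamma+1+\frac{\zeta_F'(2)}{\zeta_F(2)}\quad\text{in }\R_N .
\end{equation}

\subsection{Twisted Hilbert modular surfaces}

We recall the moduli problem that defines $\Mcal$, following \cite[\S12]{KR}. Let $\Ccal$ be the Clifford algebra of the quaternary lattice attached to $B$. The lattice is self-dual outside $N$, so $\Ccal[1/N]$ is an Azumaya algebra of rank $16$. The scheme $\Mcal$ is a fine moduli space of polarized abelian schemes of dimension $8$, with an action of $\Ccal\otimes\Ocal_F$ and a level structure. Here $\Ocal_F$ is self-adjoint, and the polarization is principal up to $N$-primary isogeny. After choosing a lattice, we may thus regard the universal object as an $F$-family. Its rational homology is $\Ccal_\Q$, a free $B$-module of rank two, on which both $\mathbf G$ and $F$ act through $B$.

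\begin{proof}[Proof of Theorem \ref{thm:surface}]
Take $E$ so large that the components of $\Mcal_R$ are bases. It suffices to treat one component $S$. The bundles $\omega_\pm$ and $H_\pm/\omega_\pm$ have rank four. By Morita equivalence, the action of $\Ccal$ trivializes $\mathcal End(\omega_\pm)$, the sheaves $\Theta_\pm=\mathcal Hom_{\Ccal}(\omega_\pm,H_\pm/\omega_\pm)$ are line bundles, and
\begin{equation}\label{eq:Morita}
\Theta_\pm\otimes\omega_\pm\simeq H_\pm/\omega_\pm\simeq\omega_\pm^\vee .
\end{equation}
The Kodaira-Spencer map $\Omega_S^\vee\to\Theta_+\oplus\Theta_-$ is injective on every fibre, since $\Mcal$ is a fine moduli space. Comparing ranks, it is an isomorphism.

At a complex place, $H_+$ is the tensor product of the standard variation in one coordinate of $\HH^2$ with a constant hermitian space on which $\Ccal$ acts. The same holds for $H_-$ and the other coordinate. Hence $\Theta_\pm$ are the two coordinate directions, \eqref{eq:Morita} is an isometry for the natural metric, and the metric on $\mathcal End(\omega_\pm)$ is constant.

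Put $\al_\pm=\ac_1(\ov\Theta_\pm^\vee)$, with underlying classes $\ell_\pm$. Taking determinants in \eqref{eq:Morita}, and using $0=\ach_2(\ov\omega_\pm\otimes\ov\omega_\pm^\vee)=8\,\ach_2(\ov\omega_\pm)-\ac_1(\ov\omega_\pm)^2$, we obtain
\[
\ac_1(\ov\omega_\pm)=2\,\al_\pm,\qquad\ach_2(\ov\omega_\pm)=\tfrac12\,\al_\pm^{\,2}.
\]
The curvature of $\al_\pm$ involves only one coordinate, so $\deg\ell_\pm^2=0$. Apply Theorem \ref{thm:hodge} to the universal family with $\az=\al_-$, and to its conjugate with $\az=\al_+$. This gives
\[
\adeg\al_+^{\,2}\al_-\equiv\adeg\al_+\al_-^{\,2}\equiv4\rho_+\deg(\ell_+\ell_-).
\]
For the metric of the introduction, \eqref{eq:a} shows that $4\rho_+$ is replaced by $4\rho_+-2\log2\pi$. Finally, for either metric,
\[
\ac_1(\ov\Omega_S)\,\ac_2(\ov\Omega_S)=\al_+^{\,2}\al_-+\al_+\al_-^{\,2},\qquad\deg c_1(\Omega_S)^2=2\deg(\ell_+\ell_-),
\]
so the theorem follows from \eqref{eq:const}.
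\end{proof}

\subsection{Shimura curves}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $C$ be a connected smooth projective curve over $\ov\Q$ of genus at least two. Spread it out to a base, with $E$ and $N$ large, and give $\Omega_C$ the natural metric from uniformization at every place. Put $\al=\ac_1(\ov\Omega_C)$. The ratio $\adeg\al^{\,2}/\deg\Omega_C\in\R_\infty$ depends only on $C_\C$, and it is invariant under Galois conjugation and finite \'etale covers. We will show that it equals $4\rho_+$ for the components of $\Scal_1$. By commensurability, it suffices to do so for one curve $\Gamma\backslash\HH$, where $\Gamma$ is a torsion-free arithmetic subgroup of the norm one group $B_1^1$.

Choose a CM extension $F'$ of $F$ inside $B_1$. The reduced norm makes $B_1$ a hermitian plane over $F'$, with signatures $(1,1)$ and $(2,0)$ and special unitary group $B_1^1$. Consider the corresponding moduli space of polarized abelian fourfolds with $\Ocal_{F'}$-action and full level $4$ structure \cite{Shi}. It is defined over $\ov\Q$ and has a component $C=\Gamma\backslash\HH$, with $\Gamma$ arithmetic in the unitary group. The determinant of an element of $\Gamma$ is a root of unity congruent to $1$ modulo $4$, so $\Gamma\subset B_1^1$.

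For $E$ and $N$ large, the universal object is an $F$-family over a base, and $\Ocal_{F'}$ splits each of $H_\pm$ into two summands of rank two, stable under $\nabla$. After conjugating the family if necessary, one summand of $H_-$ is $\omega_-$, so $\deg\omega_-=0$. A summand $V$ of $H_+$ meets $\omega$ in a line bundle $\Lcal$. With $\Qcal=V/\Lcal$, we have $\ov\omega_+=\ov\Lcal\oplus\ov\Qcal^\vee$ by \eqref{eq:dual}.

Over $\Gamma\backslash\HH$, the bundle $V$ is the standard variation. So the Kodaira-Spencer map $\Lcal\to\Qcal\otimes\Omega_C$ is an isomorphism, and $\Lcal\otimes\Qcal=\det V$ is trivial. These are algebraic properties. They hold over $R$ after enlarging $E$ and $N$, and hence at every complex place.

At each place, the period map of $V$ is therefore a local isomorphism to $\HH$. It pulls back the Poincar\'e metric to a metric of curvature $-1$ on the compact curve, which must be the uniformizing one. By \eqref{eq:KS}, it follows that $\ac_1(\ov\Lcal)-\ac_1(\ov\Qcal)=\al$. The metric on the trivial bundle $\Lcal\otimes\Qcal$ is flat, hence constant at each place, so $(\ac_1(\ov\Lcal)+\ac_1(\ov\Qcal))^2=0$. Thus
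\[
\ach_2(\ov\omega_+)=\tfrac14\,\al^{\,2},\qquad\deg\omega_+=\deg\Omega_C,
\]
and Theorem \ref{thm:hodge} gives $\adeg\al^{\,2}\equiv4\rho_+\deg\Omega_C$. For the metric of the introduction, the ratio becomes $4\rho_+-2\log2\pi$, which is the value found for $\Mcal$.
\end{proof}

\end{document}
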